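\documentclass[10pt,twocolumn,journal,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\PFA}{\mathbb{P}_{\rm FA}}
\newcommand{\PMD}{\mathbb{P}_{\rm MD}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bth}{\boldsymbol{\theta}}

\begin{document}
\title{A Short Proof of Covertness in the Presence of an Uninformed Jammer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sobers, Bash, Guha, Towsley, and Goeckel showed that an uninformed jammer lets transmitter Alice hide from warden Willie while using a power that does not decrease with the blocklength $n$. This holds on additive white Gaussian noise (AWGN) channels, where it gives a positive rate to recipient Bob, and on block fading channels. Their proof determines the structure of Willie's optimal detector and analyzes it as $n\to\infty$, with a separate geometric argument when a codeword spans several fading blocks. Here, we obtain covertness in all of these cases from one two-line inequality. For any detector and any $n$, the probabilities of false alarm and missed detection sum to at least the probability that, in every block, Willie receives at least as much power from the jammer as he would from Alice. The only property of the jamming power that we use is that its density is non-increasing. The argument needs no optimal detector, limit theorem, or distance between distributions.
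\end{abstract}

\section{Introduction}
Encryption protects what a message says, but it does not conceal that a message was sent. In \emph{covert} communication, Alice must deliver a message to Bob while a warden, Willie, remains nearly unable to tell whether she transmitted at all.

On additive white Gaussian noise (AWGN) channels, Bash \emph{et al.}~\cite{bash} proved that this limits Alice to $\mathcal{O}(\sqrt n)$ bits in $n$ channel uses. Lee \emph{et al.}~\cite{lee} obtained a positive rate when Willie is unsure of his noise level and uses a power detector. Goeckel \emph{et al.}~\cite{goeckel} showed that this gain can disappear if he may learn the noise level from other time slots.

Sobers \emph{et al.}~\cite{sobers} restored the gain, against every detector, by adding a jammer that knows nothing of Alice's activity. Their main result is that Alice can then stay covert at a power independent of $n$. It is stated as three theorems: for AWGN channels, for $M=1$ fading block per codeword, and for $M>1$. Each proof passes through Willie's optimal detector. In the first two cases, likelihood ratio ordering shows that it is a power detector, and the law of large numbers shows that it fails. The third case also requires a monotonicity property of the likelihood ratio and a bound on the probability of a neighborhood of the decision boundary in $M$ dimensions.

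Two later papers give shorter arguments for some of these cases by working with the distribution of the received power. Huang \emph{et al.}~\cite{huang} assume that both links to Willie are Rayleigh faded, and they bound the limiting total variation distance between his two hypotheses. Gillani \emph{et al.}~\cite{gillani} assume uniformly distributed jamming powers, and they analyze a warden to whom a genie reveals the received powers. The latter is the simplest earlier argument that we know. It gives the AWGN case, but it relies on the density of the jamming power being flat, which is false under Rayleigh fading.

In this work, we keep the focus on received power and observe that the density need only be \emph{non-increasing}. Alice's Gaussian codeword raises the power at Willie from $S$ to $S+a$ and has no other effect. If the density of $S$ is non-increasing, every level above $a$ is at least as likely with Alice as without her. At such a level, an alarm risks one kind of error and silence risks the other. The two error probabilities therefore sum to at least $P(S\ge a)$. The same reasoning applies unchanged to a vector of $M$ powers.

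\noindent The \emph{main contributions} are:
\begin{enumerate}
\item A single elementary inequality (Lemma~\ref{lem:main}) from which the covertness claims in Theorems 1--3 of \cite{sobers} follow by substitution, with the same constructions and for every $n$.
\item A matching detector, which shows that the inequality is asymptotically exact for every $M$ when Willie knows Alice's channel.
\end{enumerate}

Section II gives the model and the inequality. Section III treats AWGN channels, and Section IV treats block fading for all $M\ge1$. Section V compares the proof with earlier ones and shows that the bound is tight, and Section VI concludes. No result from the papers above is used in our proofs.

\section{System Model and Metrics}
\subsection{System Model}
The model is that of \cite{sobers}. Time consists of $T$ slots of $n$ symbols. Alice (``a'') either stays silent, which is hypothesis $H_0$, or sends a codeword $f_1,\ldots,f_n$ in slot $0$, which is hypothesis $H_1$. The jammer (``j'') transmits in every slot, with average power at most $P_{\max}$ per symbol, and behaves identically under the two hypotheses.

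Each slot is divided into $M$ blocks, with symbol $i$ lying in block $m=\lfloor (i-1)M/n\rfloor+1$. In slot $0$, Willie (``w'') observes
\begin{equation}\label{eq:model}
Z_i=\mathbf{1}_{H_1}\frac{h^{\rm (a,w)}_m f_i}{d_{\rm a,w}^{\alpha/2}}
+\frac{h^{\rm (j,w)}_m g_i}{d_{\rm j,w}^{\alpha/2}}+N^{\rm (w)}_i .
\end{equation}
Here $g_i$ is the jammer's symbol, $d_{x,y}$ is the distance from $x$ to $y$, and $\alpha$ is the path-loss exponent. The noise samples $N_i^{\rm (w)}$ are independent and identically distributed (i.i.d.) $\CN(0,\sigma_{\rm w}^2)$, where $\CN$ denotes the circularly symmetric complex Gaussian law. In the other slots Alice's term is absent. Bob (``b'') observes \eqref{eq:model} with ``b'' in place of ``w''.

\subsubsection{AWGN channel model}
Here $M=1$ and every coefficient $h$ equals $1$.

\subsubsection{Block fading channels}
Here $M\ge1$ is fixed, and the jammer-to-Willie coefficients are i.i.d.\ $\CN(0,1)$ across blocks and slots. Each of the other three links is either unfaded ($h=1$) or faded in the same way. Different links are independent.

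\subsubsection{Signaling}
Alice and Bob share a secret, single-use codebook of $K$ codewords with i.i.d.\ $\CN(0,P_{\rm f})$ entries. All probabilities include the average over this codebook, so from Willie's viewpoint the $f_i$ are i.i.d.\ $\CN(0,P_{\rm f})$. In slot $t$ the jammer sends i.i.d.\ $\CN(0,P^{\rm (j)}_t)$ symbols. The variances $P_t^{\rm (j)}$ are i.i.d.\ across slots, possibly constant, and are specified in Sections III and IV. The codebook, the jamming, the fading, and the noise are mutually independent.

The powers that Willie receives in block $m$ of slot $0$ from the jammer and, if she transmits, from Alice are
\[
S_m=\frac{P_0^{\rm (j)}|h_m^{\rm (j,w)}|^2}{d_{\rm j,w}^{\alpha}},\qquad
A_m=\frac{P_{\rm f}\,|h_m^{\rm (a,w)}|^2}{d_{\rm a,w}^{\alpha}} .
\]
We write $\bS=(S_1,\ldots,S_M)$ and $\bA=(A_1,\ldots,A_M)$, and we compare vectors componentwise. Finally, let
\[
\zeta=\frac{P_{\max}}{d_{\rm j,w}^{\alpha}},\qquad
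\sigma_{\rm a}^2=\frac{P_{\rm f}}{d_{\rm a,w}^{\alpha}}=E[A_m],\qquad
\rho=\frac{\sigma_{\rm a}^2}{\zeta}.
\]

\subsection{Metrics, hypothesis testing, and a bound for every detector}
A \emph{detector} is any rule, possibly randomized, that chooses $H_0$ or $H_1$ from Willie's observations in all $T$ slots. It may depend on every parameter of the model. We also allow it to depend on the Alice-to-Willie coefficients, which can only help Willie. Let $\PFA$ and $\PMD$ be its probabilities of false alarm and missed detection.

Following \cite{sobers}, Alice is \emph{covert with power not decreasing in $n$} if, for each $\epsilon>0$, there is a $P_{\rm f}>0$ independent of $n$ such that every detector has $\PFA+\PMD>1-\epsilon$ for all large $n$. Communication is \emph{reliable} if Bob's error probability tends to zero.

\begin{lem}\label{lem:main}
Suppose that $\bS$ has a density $p$ that is non-increasing in each coordinate on $[0,\infty)^M$. Then, for every $n$ and every detector,
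\begin{equation}\label{eq:main}
\PFA+\PMD\ \ge\ P(\bS\ge\bA).
\end{equation}
\end{lem}

\begin{proof}
Condition on the Alice-to-Willie coefficients. This fixes $\bA=\ba$ and leaves the law of $\bS$ unchanged.

Given also the jammer's variance and fading in slot $0$, the terms of \eqref{eq:model} are independent Gaussians, so their variances add. The $Z_i$ are thus independent, and those in block $m$ are $\CN(0,\sigma_{\rm w}^2+\theta_m)$, where $\bth=\bS$ under $H_0$ and $\bth=\bS+\ba$ under $H_1$. The other slots are independent of slot $0$ and unaffected by Alice. Hence the conditional probability that the detector chooses $H_1$ is a function $\phi(\bth)\in[0,1]$, the same under both hypotheses. Therefore
\begin{align}
\PFA+\PMD
&=\int_{\bs\ge\mathbf 0}\!\phi(\bs)\,p(\bs)\,d\bs
+\int_{\bs\ge\ba}\![1-\phi(\bs)]\,p(\bs-\ba)\,d\bs\nonumber\\
&\ge\int_{\bs\ge\ba}p(\bs)\,d\bs\ =\ P(\bS\ge\ba).\label{eq:key}
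\end{align}
For the inequality, restrict the first integral to $\bs\ge\ba$ and use $p(\bs-\ba)\ge p(\bs)$ in the second, so that $\phi$ cancels. Averaging over the Alice-to-Willie coefficients gives \eqref{eq:main}.
\end{proof}

\section{AWGN Channels}
\emph{Construction:} As in \cite{sobers}, the jammer draws $P_t^{\rm (j)}$ uniformly from $[0,P_{\max}]$ in each slot.

\begin{thm}[{\cite[Theorem 1]{sobers}}]\label{thm:awgn}
In the AWGN model, for every $\epsilon>0$ there are constants $P_{\rm f}>0$ and $R>0$ such that Alice reliably sends at least $nR$ bits in $n$ channel uses, while every detector has $\PFA+\PMD>1-\epsilon$ for every $n$.
\end{thm}

\begin{proof}
\emph{Covertness:} The power $S_1$ is uniform on $[0,\zeta]$, so its density is non-increasing on $[0,\infty)$. By Lemma~\ref{lem:main},
\begin{equation}\label{eq:awgn}
\PFA+\PMD\ge P(S_1\ge\sigma_{\rm a}^2)\ge1-\rho .
\end{equation}
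Choose any $P_{\rm f}>0$ for which $\rho<\epsilon$.

\emph{Reliability:} We use the standard union bound for random codes \cite{gallager}. Bob decodes to the nearest codeword, after scaling for path loss. Given $P_0^{\rm (j)}$, his noise plus interference is i.i.d.\ complex Gaussian with variance at most $v=\sigma_{\rm b}^2+P_{\max}/d_{\rm j,b}^{\alpha}$. Consider a wrong codeword that differs from the true one by $\Delta$ at Bob. It is at least as close to his observation with probability at most
\[
Q\big(\|\Delta\|/\sqrt{2v}\big)\le e^{-\|\Delta\|^2/(4v)},
\]
where $Q$ is the standard normal tail. The $|\Delta_i|^2$ are i.i.d.\ exponential with mean $2P_{\rm f}/d_{\rm a,b}^{\alpha}$. Averaging over them and summing over the wrong codewords bounds Bob's error probability by
\begin{equation}\label{eq:bob}
(K-1)(1+\gamma/2)^{-n},\qquad \gamma=\frac{P_{\rm f}}{d_{\rm a,b}^{\alpha}\,v}.
\end{equation}
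This tends to zero for $K=\lceil2^{nR}\rceil$ and $0<R<\log_2(1+\gamma/2)$.
\end{proof}

\section{Block Fading Channels}
\subsection{Covertness with Transmit Power not Decreasing in the Blocklength}
\emph{Construction:} As in \cite{sobers}, the jammer uses the constant variance $P_t^{\rm (j)}=P_{\max}$.

\begin{thm}[{\cite[Theorems 2 and 3]{sobers}}]\label{thm:fading}
In the block fading model with any $M\ge1$, whether or not the Alice-to-Willie link is faded, Alice is covert with power not decreasing in $n$. Specifically, if $\rho<\epsilon/M$, then every detector has $\PFA+\PMD>1-\epsilon$ for every $n$.
\end{thm}

\begin{proof}
The $S_m$ are i.i.d.\ exponential with mean $\zeta$, so $p(\bs)=\zeta^{-M}e^{-\sum_m s_m/\zeta}$ is non-increasing in each coordinate. By Lemma~\ref{lem:main} and $e^{-x}\ge1-x$,
\begin{equation}\label{eq:fading}
\PFA+\PMD\ge E\big[e^{-\sum_m A_m/\zeta}\big]\ge1-M\rho .
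\end{equation}
The condition $\rho<\epsilon/M$ reads $P_{\rm f}<\epsilon\zeta d_{\rm a,w}^{\alpha}/M$, which does not involve $n$.
\end{proof}

This completes the proof of the three theorems of \cite{sobers}. To choose $P_{\rm f}$, Alice needs only a lower bound on $d_{\rm a,w}$ and an upper bound on $d_{\rm j,w}$. If $M=1$ and Alice's link to Willie fades while the jammer's does not, the uniform jammer of Section III still works, since $P(S_1\ge A_1)\ge1-E[A_1]/\zeta=1-\rho$.

\subsection{The Number of Covert Bits Transmitted Reliably}
The throughput statements that accompany the fading theorems in \cite{sobers} follow from \eqref{eq:bob}. As is usual in an outage analysis, Bob knows the Alice-to-Bob coefficients.

\begin{cor}
Fix $P_{\rm f}>0$ as in Theorem~\ref{thm:fading}. Then:
\begin{enumerate}
\item Alice can send any $o(n)$ bits reliably.
\item For each $\delta>0$ there is an $R>0$ such that she can send $nR$ bits with error probability below $\delta$ for all large $n$.
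\item If neither link to Bob is faded, she can communicate reliably at a positive rate.
\end{enumerate}
\end{cor}

\begin{proof}
Let Bob decode from the first block alone, which has at least $n/M$ symbols. Given the fading, the derivation of \eqref{eq:bob} bounds his error probability by $\min\{1,(K-1)(1+\gamma/2)^{-n/M}\}$, where now
\[
\gamma=\frac{P_{\rm f}|h_1^{\rm (a,b)}|^2/d_{\rm a,b}^{\alpha}}
{\sigma_{\rm b}^2+P_{\max}|h_1^{\rm (j,b)}|^2/d_{\rm j,b}^{\alpha}}
\]
is almost surely positive. If $\log K=o(n)$, the bound tends to zero almost surely, and bounded convergence gives the first claim. If $K=\lceil2^{nR}\rceil$, the upper limit of its mean is at most $P(\log_2(1+\gamma/2)\le MR)$. This tends to zero as $R\to0$, and it equals zero for small $R$ when $\gamma$ is constant.
\end{proof}

\section{Discussion}
\subsection{Relationship with Earlier Proofs}
The model, the constructions, and the qualitative theorems are due to Sobers \emph{et al.}~\cite{sobers}. The idea of comparing the hypotheses through the law of the received power appears in \cite{huang} and \cite{gillani}, and it is an instance of data processing. The cancellation of $\phi$ in \eqref{eq:key} is the one behind the classical total variation bound for tests \cite[Theorem 13.1.1]{lehmann}. What we add is that monotonicity of $p$ identifies the smaller of the two densities everywhere. No distance then has to be computed, and all cases are handled together.

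Relative to \cite{sobers}, Lemma~\ref{lem:main} replaces Lemmas 1--5, their corollaries, Appendices A, C, and D, and the three concentration arguments. The structure of the optimal detector plays no role in it. That structure is of separate interest, and the Appendix below recovers it briefly.

The analysis in \cite[Section III-A]{huang} concerns parallel bands, which play the role of blocks, with both links to Willie faded. It first proves that the total variation distance between the observations converges to that between the received powers. It then derives the density of a sum of two exponentials, integrates from the point where the two densities cross, and applies subadditivity over the bands. Our proof has none of these steps, and it also covers an unfaded Alice-to-Willie link. Their bound on the limiting distance, $M\rho^{1/(1-\rho)}$ for $\rho<1$, is somewhat smaller than our $M\rho$; their warden does not know Alice's fading. The ratio of the two bounds tends to $1$ as $\rho\to0$.

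The analysis in \cite[Section IV]{gillani} introduces a Markov chain and a genie-aided warden. It then conditions on a box in which the two posterior probabilities are equal, and computes the probability of that box. With one transmission mode this gives \eqref{eq:awgn}, also for every $n$. Thus \eqref{eq:awgn} is not new, and in the AWGN case our saving is only the removal of the genie and the posterior calculation. Under Rayleigh fading there is no such box, because the two densities differ by the factor $e^{\sum_m a_m/\zeta}$ wherever both are positive. That argument therefore does not give Theorem~\ref{thm:fading} as it stands. Lemma~\ref{lem:main} covers both situations with fewer steps.

\subsection{Tightness of the Bound}
Although Lemma~\ref{lem:main} ignores the form of the detector, it loses nothing as $n\to\infty$.

\begin{prop}\label{prop:tight}
Fix $M$ and $P_{\rm f}$ in either construction, and let Willie know $\bA$, as he does automatically when Alice's link is unfaded. Then the minimum of $\PFA+\PMD$ over detectors tends to $P(\bS\ge\bA)$ as $n\to\infty$.
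\end{prop}

\begin{proof}
Let $X_m$ be the average of $|Z_i|^2$ over block $m$. Let Willie choose $H_1$ exactly when $X_m>\sigma_{\rm w}^2+A_m$ for all $m$. By the law of large numbers, $X_m\to\sigma_{\rm w}^2+\theta_m$ in probability. Under $H_1$, $\theta_m-A_m=S_m>0$ almost surely, so $\PMD\to0$. Under $H_0$, $\theta_m=S_m$ and $P(S_m=A_m)=0$, so $\PFA\to P(\bS\ge\bA)$. Lemma~\ref{lem:main} supplies the matching lower bound.
\end{proof}

The limit is $\max\{1-\rho,0\}$ in the AWGN model, $e^{-M\rho}$ when only the jammer's link to Willie fades, and $(1+\rho)^{-M}$ when both links to Willie fade. For example, in the second case with $0<\epsilon<1$, Alice meets the covertness requirement if $\rho<\frac1M\ln\frac1{1-\epsilon}$, and she fails it for large $n$ if $\rho$ exceeds this value. For $M=1$, limits of this kind are familiar from analyses of the power detector, such as \cite{jamali}.

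\section{Conclusion}
An uninformed jammer hides Alice because her signal only shifts the power that Willie receives, and a non-increasing density lies below its own shift wherever the shift is supported. This gives the AWGN and block fading theorems of \cite{sobers} together, at every blocklength, with an asymptotically exact bound. We have retained the assumptions of \cite{sobers} that slot boundaries are synchronized and that the shared secret is unlimited. Relaxing either would need an additional argument, since both are used to write Alice's effect as a shift of $\bS$.

\section*{Appendix: Structure of the Optimal Detector}
Nothing above depends on this appendix. It recovers Lemmas 2--4 of \cite{sobers} by the classical sign-change argument for monotone likelihood ratios \cite{karlin}.

\begin{prop}
In either construction, given the Alice-to-Willie coefficients, Willie's likelihood ratio is a product over the blocks of slot $0$ of strictly increasing functions of the block energies. In particular, for $M=1$ the likelihood ratio test is a power detector.
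\end{prop}

\begin{proof}
The other slots cancel from the ratio, and the blocks of slot $0$ are conditionally independent. It therefore suffices to treat one block, with $\ell$ samples, energy $z=\sum_i|Z_i|^2$, and power $a>0$ from Alice. Let $p$ now be the density of $S_m$, extended by zero to negative arguments, and put $v(s)=\sigma_{\rm w}^2+s$. The likelihood under $H_k$, for $k=0,1$, is
\[
L_k(z)=\int_0^\infty(\pi v(s))^{-\ell}e^{-z/v(s)}\,p(s-ka)\,ds .
\]
Fix $z_0$, and let $\eta=L_1(z_0)/L_0(z_0)$ and $q(s)=p(s-a)-\eta p(s)$. The function $q$ is negative near $0$. It is also positive somewhere, because $L_1(z_0)-\eta L_0(z_0)=0$. For both the uniform and the exponential density, $p(s-a)/p(s)$ is non-decreasing on the union of the two supports. Hence there is a $c>0$ with $q\le0$ on $(0,c)$ and $q\ge0$ on $(c,\infty)$. Now
\begin{multline*}
e^{z/v(c)}\big[L_1(z)-\eta L_0(z)\big]\\
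=\int_0^\infty\frac{q(s)}{(\pi v(s))^{\ell}}\exp\Big(\frac{z}{v(c)}-\frac{z}{v(s)}\Big)ds .
\end{multline*}
For each $s\ne c$ with $q(s)\ne0$, the integrand is strictly increasing in $z$. The left side vanishes at $z_0$, so it is positive for $z>z_0$. Thus $L_1(z)/L_0(z)>L_1(z_0)/L_0(z_0)$ whenever $z>z_0$.
\end{proof}

\end{document}
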